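\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}
\title[Lipschitz homogeneous manifolds]{Tame and wild Lipschitz homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
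We study whether ambient Lipschitz homogeneity forces a closed topological $k$-manifold in $\R^n$ to be locally flat. It does when the $k$-dimensional measure is $\sigma$-finite, and in codimension two no weaker condition on Hausdorff measure is enough. We also exhibit wild knots all of whose bi-Lipschitz and quasisymmetric self-maps extend to the ambient space.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the local structure of subsets of $\R^n$ that look the same at all of their points. A set $X\subset\R^n$ is \emph{$C^1$-homogeneous} if any point of $X$ can be carried to any other by a local $C^1$ diffeomorphism of $\R^n$ respecting $X$. It is \emph{Lipschitz homogeneous} if this can be done by local bi-Lipschitz homeomorphisms. Repov\v s, Skopenkov and \v S\v cepin \cite{RSS} described the first class completely.

\begin{theorem}[Repov\v s--Skopenkov--\v S\v cepin]
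A locally compact $C^1$-homogeneous subset of $\R^n$ is a $C^1$ submanifold.
\end{theorem}

This can be seen as a smooth version of the Bing--Borsuk conjecture (see the survey \cite{HR}). The same authors raised the question of what remains true in the Lipschitz category. Male\v si\v c and Repov\v s \cite{MR} found a Lipschitz homogeneous wild Cantor set in $\R^3$, and Garity, Repov\v s and \v Zeljko \cite{GRZ} found uncountably many. These examples are totally disconnected. They leave open the case of manifolds, which to our knowledge has not been decided since: \emph{must a Lipschitz homogeneous topological submanifold of $\R^n$ be locally flat?}

Homogeneity under arbitrary homeomorphisms is not sufficient. Bothe \cite{Bothe} and Shilepsky \cite{Shilepsky} constructed homogeneous wild knots, and Hinojosa and Verjovsky \cite{HV} proved that wild knots arising as limit sets of reflection groups are homogeneous. On the other hand, metric homogeneity is known to be restrictive in the plane: a Jordan curve that is quasiconformally homogeneous (Erkama \cite{Erkama}) or bi-Lipschitz homogeneous (Bishop \cite{Bishop}) is a quasicircle.

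We show that the answer depends on the size of the manifold, and we locate the threshold. Here $\cH^k$ denotes the $k$-dimensional Hausdorff measure.

\begin{customthm}{\ref*{thm:tame}}
Let $X\subset\R^n$ be a Lipschitz homogeneous closed topological $k$-manifold, $1\le k<n$. If $X$ has $\sigma$-finite $\cH^k$-measure, then $\cH^k(X)<\infty$ and $X$ is locally flat.
\end{customthm}

Finite measure alone does not give this conclusion, since a sequence of rapidly shrinking knots can be tied in a curve of finite length. Homogeneity alone does not give it either. In fact the hypothesis on the measure cannot be relaxed by any gauge function (see Definitions \ref{def:homogeneous} and \ref{def:gauge}).

\begin{customthm}{\ref*{thm:wild}}
Let $K$ be a non-trivial knot, $k\ge1$, and let $\psi$ be a gauge with $\psi(t)/t^k\to0$ as $t\to0$. There is a closed connected $k$-manifold $X_K\subset\R^{k+2}$ such that
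\begin{enumerate}
\item $X_K$ is uniformly Lipschitz homogeneous;
\item $X_K$ is wild at every point;
\item $\cH^\psi(X_K)=0$.
\end{enumerate}
If $k=1$ and $K,K'$ are hyperbolic, then a homeomorphism of $\R^3$ can take $X_K$ to $X_{K'}$ only if $K$ and $K'$ are equivalent.
\end{customthm}

In particular $X_K$ can have Hausdorff dimension exactly $k$. If we give up the control of the measure, a wild knot can have all the metric symmetry of a quasicircle.

\begin{customthm}{\ref*{thm:extension}}
There is a Jordan curve $\Lambda\subset\Sp^3$, quasisymmetric to a circle and wild at every point, such that
\begin{enumerate}
\item every quasim\"obius homeomorphism $\Lambda\to\Lambda$ extends to a quasiconformal homeomorphism of $\Sp^3$;
\item every bi-Lipschitz homeomorphism $\Lambda\to\Lambda$ extends to a bi-Lipschitz homeomorphism of $\Sp^3$.
\end{enumerate}
The distortion of the extension depends only on $\Lambda$ and on the distortion of the given map.
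\end{customthm}

As a consequence, the characterizations of quasicircles by Erkama and by MacManus, N\"akki and Palka \cite{MNP} have no analogue in space (Corollary \ref{cor:bihom}).

\section{Preliminaries}

All balls $B(x,r)$ are open. Knots denoted by $K$ or $K'$ are smooth. Two of them are \emph{equivalent} if a homeomorphism of $\Sp^3$, of either orientation, takes one to the other.

\begin{definition}\label{def:homogeneous}
A map $h$ is \emph{$L$-bi-Lipschitz} if $L^{-1}|x-y|\le|h(x)-h(y)|\le L|x-y|$ for all $x,y$. A set $X\subset\R^n$ is \emph{Lipschitz homogeneous} if for all $x,y\in X$ there are open neighborhoods $U\ni x$, $V\ni y$ and a bi-Lipschitz homeomorphism $h:U\to V$ with $h(x)=y$ and $h(U\cap X)=V\cap X$. It is \emph{uniformly Lipschitz homogeneous} if one can take $U=V=\R^n$ and a constant $L$ independent of $x$ and $y$.
\end{definition}

\begin{remark}\label{rem:ball}
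By invariance of domain, the image of an $L$-bi-Lipschitz map $h:B(x,r)\to\R^n$ is open and contains $B(h(x),r/L)$.
\end{remark}

\begin{definition}\label{def:gauge}
A \emph{gauge} is a continuous increasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. We write $\cH^\psi$ for the Hausdorff measure defined by the sums $\sum\psi(\operatorname{diam}A_i)$.
\end{definition}

\begin{definition}
A topological $k$-manifold $X\subset\R^n$ is \emph{locally flat at} $x\in X$ if $x$ has a neighborhood $U$ with $(U,U\cap X)$ homeomorphic to $(\R^n,\R^k)$. Otherwise it is \emph{wild at} $x$.
\end{definition}

\begin{theorem}[Flatness criterion]\label{thm:criterion}
Let $X\subset\R^n$ be a closed topological $k$-manifold, $1\le k<n$. Suppose that every neighborhood $U$ of every $x\in X$ contains a neighborhood $V$ of $x$ with the following property.
\begin{itemize}
\item If $n-k\ne2$, every loop in $V\setminus X$ is null-homotopic in $U\setminus X$.
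\item If $n-k=2$, the image of $\pi_1(V\setminus X)\to\pi_1(U\setminus X)$ is abelian, and every map $\Sp^i\to V\setminus X$ with $i\ge2$ is null-homotopic in $U\setminus X$.
\end{itemize}
Then $X$ is locally flat.
\end{theorem}

For $n=2$ the conclusion is the Schoenflies theorem. For $n=3$ the criterion is due to Bing \cite{Bing} and Cannon \cite{Cannon}. For $n=4$ see \cite[Section 9.3]{FQ}, and also \cite{Venema} when $k=2$. For $n\ge5$ see \cite[Chapters 5 and 7]{DV} when $n-k\neq2$, and \cite{Chapman} when $n-k=2$.

The next statement is a standard consequence of the structure theory of sets of finite measure (compare \cite{Federer}). We recall the argument.

\begin{proposition}\label{prop:tangent}
Let $X\subset\R^n$ be compact, of topological dimension $k\geq 1$, with $\cH^k(X)<\infty$. There are a point $x_0\in X$ and a linear $k$-plane $P$ such that, as $r\to0$, the restrictions of $\cH^k$ to $(X-x_0)/r$ converge weakly to the restriction of $\cH^k$ to $P$.
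\end{proposition}

\begin{proof}
Write $X$ as the disjoint union of a rectifiable Borel set $X'$ and a purely unrectifiable Borel set $X''$. Suppose that $\cH^k(X')=0$. By the Besicovitch--Federer theorem \cite[Chapter 18]{Mattila}, after a generic rotation the projections of $X$ to all coordinate $k$-planes are null sets. After a generic translation, no point of $X$ then has $k$ rational coordinates. The set of points with at most $k-1$ rational coordinates has dimension $k-1$, a contradiction.

So $\cH^k(X')>0$. At almost every point of $X'$, the blow-ups of $\cH^k|_{X'}$ converge to the measure on a plane, and $X''$ has density zero \cite[Chapters 6 and 16]{Mattila}. Any such point will do.
\end{proof}

\begin{definition}
An embedding is \emph{$\theta$-quasim\"obius}, for a homeomorphism $\theta$ of $[0,\infty)$, if it takes quadruples of metric cross-ratio $t$ to quadruples of cross-ratio at most $\theta(t)$. For compact spaces these are exactly the quasisymmetric embeddings. The \emph{quasihyperbolic metric} of a domain $\Omega$ is the length metric $k_\Omega$ with density $1/\dist(\cdot,\partial\Omega)$.
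\end{definition}

\begin{theorem}[Gehring--Osgood \cite{GO}, V\"ais\"al\"a \cite{Vaisala}]\label{thm:uniform}
Let $\Omega\subsetneq\R^n$ be a domain such that, for some $C$ and all $x,y\in\Omega$,
\[
k_\Omega(x,y)\le C\log\Big(1+\frac{|x-y|}{\min\{\dist(x,\partial\Omega),\dist(y,\partial\Omega)\}}\Big)+C .
\]
Then $\Omega$ is a uniform domain. Every quasiconformal homeomorphism $\Omega\to\Omega$ is $\theta$-quasim\"obius, with $\theta$ depending only on $n$, $C$ and the dilatation.
\end{theorem}

\section{Tameness theorem for manifolds of $\sigma$-finite measure}

In this section $X\subset\R^n$ is a Lipschitz homogeneous closed $k$-manifold of $\sigma$-finite $\cH^k$-measure, $1\le k<n$. We first make the homogeneity uniform by a Baire category argument, as is customary in this subject.

\begin{lemma}\label{lem:charts}
There are $L\ge1$ and $\rho>0$ such that for all $x,y\in X$ there is an $L$-bi-Lipschitz map $h:B(x,\rho)\to\R^n$ with $h(x)=y$ and $h^{-1}(X)=X\cap B(x,\rho)$.
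\end{lemma}

\begin{proof}
Fix $x_*\in X$. Let $Y_m$ be the set of $y\in X$ for which there is an $m$-bi-Lipschitz map $h_y:B\to\R^n$, where $B=B(x_*,1/m)$, with $h_y(x_*)=y$ and $h_y^{-1}(X)=X\cap B$. The sets $Y_m$ increase and cover $X$.

Each $Y_m$ is closed. Indeed, if $y_i\in Y_m$ converge, a subsequence of the $h_{y_i}$ converges to an $m$-bi-Lipschitz map $h$ with $h(X\cap B)\subset X$. If $B(z,s)\subset B\setminus X$, then $\dist(h_{y_i}(z),X)\ge s/m$ by Remark \ref{rem:ball}, so $h(z)\notin X$.

By Baire's theorem some $Y_m$ contains a non-empty open subset $W$ of $X$. Given $x\in X$, choose a local bi-Lipschitz map $g$, respecting $X$, that takes a point of $W$ to $x$. The maps $g\circ h_{g^{-1}(x')}$ show that all $x'\in X$ near $x$ lie in a single $Y_{m'}$. By compactness $X=Y_m$ for some $m$. Now take $h=h_y\circ h_x^{-1}$, $L=m^2$ and $\rho=1/m^2$.
\end{proof}

The measure used in the next proof is analogous to the canonical measure on a bi-Lipschitz homogeneous curve considered in \cite{HM}.

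\begin{lemma}\label{lem:finite}
$\cH^k(X)<\infty$.
\end{lemma}

\begin{proof}
Let $N(x,R,r)$ and $N(r)$ be the largest cardinalities of $r$-separated subsets of $X\cap B(x,R)$ and of $X$, respectively. For $x,y\in X$ and $0<2r\le R\le\rho$ we have
\[
N(x,R,r)\le C\,N(y,R/4,r),\qquad C=C(n,L).
\]
To see this, cover $X\cap B(x,R)$ by boundedly many balls of radius $R/(4L)$ centered on $X$, and map each of them into $B(y,R/4)$ by Lemma \ref{lem:charts}. An $r$-separated set becomes $r/L$-separated, and so a definite fraction of its image is $r$-separated.

Take an $R$-separated set of $N(R)$ points of $X$. The balls of radius $R/4$ about them are at least $r$ apart, so $N(r)\ge C^{-1}N(R)\,N(x,R,r)$. Hence the uniform probability measure on a largest $r$-separated subset of $X$ gives mass at most $C/N(R)$ to $B(x,R)$. A weak limit as $r\to0$ is a probability measure $\mu$ on $X$ with
\[
\mu(B(x,R))\le C/N(R)\qquad(x\in X,\ R\le\rho).
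\]
If $R^kN(R)\to\infty$ as $R\to0$, then $\mu$ vanishes on every set of finite $\cH^k$-measure, hence on $X$, which is absurd. So $R^kN(R)$ is bounded along a sequence $R\to0$. As $X$ is covered by $N(R)$ balls of radius $R$, the lemma follows.
\end{proof}

Let $x_0$ and $P$ be given by Proposition \ref{prop:tangent}, and assume $x_0=0$. Write points of $\R^n$ as $w=(p,v)\in P\times P^\perp$, and put $d(z)=\dist(z,X)$. For each $x\in X$ fix a map $g_x:B(0,\rho)\to\R^n$ as in Lemma \ref{lem:charts}, with $g_x(0)=x$.

\begin{lemma}\label{lem:flat}
There are $r_0>0$ and a function $\varepsilon(r)$, tending to $0$ with $r$, such that for all $x\in X$ and all $w=(p,v)$ with $|w|\le r\le r_0$,
\begin{equation}\label{eq:flat}
L^{-1}\big(|v|-\varepsilon(r)r\big)\le d(g_x(w))\le L\big(|v|+\varepsilon(r)r\big).
\end{equation}
\end{lemma}

\begin{proof}
For some $c>0$, all $y\in X$ and all small $s$, we have
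\[
\cH^k(X\cap B(y,s))\ge L^{-k}\,\cH^k(X\cap B(0,s/L))\ge cs^k .
\]
So a limit of points of $X/r$, as $r\to0$, lies in the support $P$ of the limit measure. Conversely, a ball centered on $P$ meets $X/r$ for all small $r$. Thus the distance functions to $X/r$ converge locally uniformly to the distance function to $P$. This means that $\big|d(w)-|v|\big|\le\varepsilon(r)r$ for $|w|\le r$, with $\varepsilon(r)\to0$.

Let $2L^2r_0<\rho$. A point of $X$ nearest to $w$ lies in the domain of $g_x$. By Remark \ref{rem:ball}, a point of $X$ nearest to $g_x(w)$ lies in its image. Hence $L^{-1}d(w)\le d(g_x(w))\le L\,d(w)$, and \eqref{eq:flat} follows.
\end{proof}

Inequality \eqref{eq:flat} is a condition of Reifenberg type, with bi-Lipschitz images of planes in place of planes. The important point is that $L$ is fixed while $\varepsilon(r)\to0$. This allows us to push the complement of $X$ away from $X$.

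\begin{proposition}\label{prop:push}
There are $A,t_0>0$ such that, for $0<t<t_0$, the inclusion $\{d\ge t\}\to\R^n\setminus X$ is homotopic in $\R^n\setminus X$ to a map into $\{d\ge2t\}$, by a homotopy that moves points by at most $At$.
\end{proposition}

\begin{proof}
Let $m$ bound the cardinality of a $1$-separated subset of a closed ball of radius $16L^2$ in $\R^n$. Put
\[
\kappa=2L^2,\qquad H=2\kappa^{m+1}t,\qquad s=mLH,\qquad R=4Ls,\qquad \eta=3R\,\varepsilon(3R).
\]
The ratios $A=s/t$ and $R/t$ do not depend on $t$. Choose $t_0$ so that $3R\le r_0$ and $\eta\le\kappa^{-m}t/(4L)$ for $t<t_0$. Let $x_1,\dots,x_l$ be a maximal $s$-separated subset of $X$. Let $\beta:P\to[0,1]$ be continuous, equal to $1$ for $|p|\le R$ and to $0$ for $|p|\ge3R/2$.

We define the $i$-th \emph{move}, a homotopy of the inclusion of $W=\{d\ge\kappa^{-m}t\}$. If $z\in W$ has the form $g_{x_i}(p,v)$ with $|p|\le2R$ and $|v|\le R$, then $|v|\ge d(z)/L-\eta>0$ by \eqref{eq:flat}. We move such a point along the path
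\[
\tau\mapsto g_{x_i}\Big(p,\ \max\{|v|,\tau H\beta(p)\}\,\frac{v}{|v|}\Big),\qquad 0\le\tau\le1 .
\]
All other points of $W$ stay fixed. The move is continuous because $H<R$. It has three properties.
\begin{enumerate}
\item[(a)] It displaces points by at most $LH$, and it fixes the points outside $B(x_i,3LR)$.
\item[(b)] Along the path of $z$ we have $d\ge d(z)/\kappa$. Indeed $|v|$ does not decrease, so \eqref{eq:flat} gives $d\ge(d(z)/L-2\eta)/L$.
\item[(c)] The path of a point of $B(x_i,4s)$ ends in $\{d\ge H/\kappa\}$. Indeed such a point lies in $g_{x_i}(B(0,R))$, so its path ends with $|v|\ge H$.
\end{enumerate}

Perform the moves one after another, and follow a point $z$ with $d(z)\ge t$. As long as at most $m$ moves have displaced it, the point is within distance $s$ of $z$ by (a), and it lies in $W$ by (b). The $i$-th move can then displace it only if $|x_i-z|\le3LR+s\le16L^2s$. There are at most $m$ such indices. So at most $m$ moves ever displace the point. The concatenated homotopy is therefore defined on $\{d\ge t\}$, avoids $X$, and moves points by at most $s=At$.

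If $d(z)\ge H$, the final position has $d\ge\kappa^{-m}H\ge2t$. If $d(z)<H$, then $|z-x_i|\le2s$ for some $i$, so the point is in $B(x_i,4s)$ when the $i$-th move begins. By (c) and (b), the final position has $d\ge\kappa^{-m-1}H=2t$.
\end{proof}

\begin{theorem}\label{thm:tame}
Let $X\subset\R^n$ be a Lipschitz homogeneous closed topological $k$-manifold, $1\le k<n$. If $X$ has $\sigma$-finite $\cH^k$-measure, then $\cH^k(X)<\infty$ and $X$ is locally flat.
\end{theorem}

\begin{proof}
The measure is finite by Lemma \ref{lem:finite}. Let $x\in X$, let $r>0$ be small, and let $f$ be a map from a compact space to $B(x,r)\setminus X$. Its image lies in $\{d\ge2^{-j}r\}$ for some $j$. Apply Proposition \ref{prop:push} with $t=2^{-j}r,\dots,r/4,r/2$ in turn. The displacements add up to at most $Ar$. So $f$ is homotopic, in $B(x,(A+1)r)\setminus X$, to a map $f'$ into $\{d\ge r\}$.

Put $R=L(A+1)r$ and
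\[
S=\{(p,v):\ |p|\le R,\ r/(2L)\le|v|\le R\}.
\]
For small $r$ we have $2R\le r_0$ and $2R\,\varepsilon(2R)<r/(2L)$. Then \eqref{eq:flat} shows that $g_x(S)$ is disjoint from $X$ and contains the image of $f'$. Thus every map from a compact space to $B(x,r)\setminus X$ is homotopic, in $B(x,2LR)\setminus X$, to a map into the set $g_x(S)$, which is homotopy equivalent to $\Sp^{n-k-1}$.

If $n-k\ne2$, it follows that loops in $B(x,r)\setminus X$ contract in $B(x,2LR)\setminus X$. If $n-k=2$, the same follows for maps of $\Sp^i$ with $i\ge2$. Taking for $f$ a map of a wedge of two circles, we also see that any two based loops commute there. Since $2LR$ is a fixed multiple of $r$, Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Patterns and nested tubes}

Our first wild curves are obtained by tying small copies of a knot periodically along a circle, then much smaller copies along the resulting curve, and so on. Topologically this follows Bothe and Shilepsky. What we add is a system of tubular coordinates whose distortion stays bounded through all the stages.

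Let $D_r\subset\R^2$ be the closed disc of radius $r$ about the origin. Put $D=D_1$, $Z=\R\times D$ and $e=(1,0,0)$. Fix a non-trivial knot $K$.

\begin{definition}\label{def:pattern}
A \emph{pattern} for $K$ is a smooth orientation-preserving embedding $Q:Z\to\R\times D_{1/2}$, together with an integer $q\ge1$ and a number $0<\alpha<1$, such that
\begin{enumerate}
\item $Q(w+qe)=Q(w)+e$, and $Q^{-1}([0,1]\times D)=[0,q]\times D$;
\item the arc $Q([0,q]\times\{0\})$ ties the knot $K$ in the ball $[0,1]\times D$;
\item at each point of $\R\times\{0\}$, the derivative of $Q$ is $\alpha$ times an isometry.
\end{enumerate}
\end{definition}

\begin{remark}
Patterns exist. Take an $e$-periodic smooth curve in $\R\times D_{1/4}$ that follows the axis near the integers and ties $K$ between consecutive integers. Give it a periodic, positively oriented, orthonormal normal frame $\nu_1,\nu_2$. Let $\ell$ be the length of one period and put $\alpha=\ell/q$. Parametrize the curve with speed $\alpha$ as $c(t)$, with $c(0)=0$. For large $q$, the map $Q(t,z)=c(t)+\alpha(z_1\nu_1+z_2\nu_2)$ is a pattern.
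\end{remark}

\begin{definition}\label{def:tubes}
Take a horizontal round circle of length $p_0=10$ centered at $(0,0,2)$. Let $T_0:Z\to\R^3$ be the orientation-preserving parametrization of its closed $1$-neighborhood given by arclength and a rotation-invariant normal frame. Put $r_0=1$. Given integers $N_j\ge2$, define for $j\ge1$
\[
T_j(w)=T_{j-1}\big(Q(w)/N_j\big),\qquad p_j=qN_jp_{j-1},\qquad r_j=\alpha r_{j-1}/N_j .
\]
The map $T_j$ induces an embedding of $(\R/p_j\Z)\times D$, whose image is a solid torus $V_j\subset\Int V_{j-1}$. We set $C_K=\bigcap_jV_j$. The \emph{cells of level $j$} are the $p_jN_{j+1}$ balls
\[
T_j\Big(\Big[\frac{i}{N_{j+1}},\frac{i+1}{N_{j+1}}\Big]\times D_{1/N_{j+1}}\Big),\qquad i\in\Z .
\]
They cover $V_{j+1}$, and the core of $V_{j+1}$ ties $K$ in each of them.
\end{definition}

Call a linear map $B$ \emph{$(r,\lambda)$-similar} if $\lambda^{-1}r|u|\le|Bu|\le\lambda r|u|$ for all $u$. By periodicity there is $\lambda$ such that $DT_0$ is $(1,\lambda)$-similar and $DQ$ is $(\alpha,\lambda)$-similar everywhere on $Z$.

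\begin{proposition}\label{prop:distortion}
Suppose that each $N_{j+1}$ is large enough, depending on $N_1,\dots,N_j$. Then $DT_j$ is $(r_j,2)$-similar on $\R\times D_{1/N_{j+1}}$ and $(r_j,2\lambda)$-similar on $Z$, for all $j$.
\end{proposition}

\begin{proof}
Put $\lambda_j=2-2^{-j}$. Suppose that $DT_j$ is $(r_j,\lambda_j)$-similar along $\R\times\{0\}$, as is the case for $j=0$. By continuity and periodicity, it is $(r_j,\lambda_{j+1})$-similar on $\R\times D_{1/N_{j+1}}$ once $N_{j+1}$ is large. This set contains $Q(Z)/N_{j+1}$. By the chain rule $DT_{j+1}$ is $(r_{j+1},2\lambda)$-similar on $Z$. By Definition \ref{def:pattern}(3) it is $(r_{j+1},\lambda_{j+1})$-similar along $\R\times\{0\}$, and the induction continues.
\end{proof}

From now on the $N_j$ are chosen in this way. The cells of level $j$ then have diameter at most $6r_j/N_{j+1}$. Define $\sigma_j:V_j\to\R/\Z$ by $\sigma_j(T_j(t,z))=t/p_j$.

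\begin{proposition}\label{prop:curve}
The maps $\sigma_j$ converge uniformly on $C_K$ to a homeomorphism $\sigma:C_K\to\R/\Z$.
\end{proposition}

\begin{proof}
The first coordinate of $Q(t,z)$ differs from $t/q$ by at most $1$. So $|\sigma_{j-1}-\sigma_j|\le1/(N_jp_{j-1})$ on $V_j$. Summing, we get
\begin{equation}\label{eq:sigma}
|\sigma_i-\sigma_j|\le1/p_i\quad\text{on }V_j,\qquad i\le j .
\end{equation}
This gives the uniform convergence. If $\sigma(x)=\sigma(y)$, then $|\sigma_j(x)-\sigma_j(y)|\le2/p_j$. So $x$ and $y$ have $T_j$-preimages at distance at most $3$, and $|x-y|\le6\lambda r_j$ for all $j$. Thus $\sigma$ is injective. Given $s$, let $x$ be a limit point of the sequence $T_j(p_js,0)$. Then $x\in C_K$, and $\sigma(x)=s$ by \eqref{eq:sigma}. Thus $\sigma$ is onto.
\end{proof}

\begin{proposition}\label{prop:group}
Every open set that meets $C_K$ contains a copy of the exterior of $K$, disjoint from $C_K$, whose fundamental group injects into $\pi_1(\Sp^3\setminus C_K)$.
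\end{proposition}

\begin{proof}
Put $E_j=\Sp^3\setminus\Int V_j$. The core of $V_{j+1}$ is the connected sum of the core of $V_j$ with copies of $K$, and it has winding number one in $V_j$. So the inclusion of $\partial V_j$ into $V_j\setminus\Int V_{j+1}$ is an isomorphism on $H_1$. A torus is aspherical with abelian fundamental group, so $V_j\setminus\Int V_{j+1}$ retracts onto $\partial V_j$. Hence $E_{j+1}$ retracts onto $E_j$, and each $\pi_1(E_j)$ injects into the direct limit $\pi_1(\Sp^3\setminus C_K)$.

The given open set contains a cell $B$ of some level $j$. The manifold $B\setminus\Int V_{j+1}$ is the exterior of $K$. Its group injects into $\pi_1(E_{j+1})$, since the group of a connected sum is the product of the groups of the summands amalgamated over a meridian.
\end{proof}

\section{Wild Lipschitz homogeneous manifolds}

We now extend the rotations of $\R/\Z$ to $\R^3$. The extension is built from one shear between each two consecutive stages, much as in the construction of \cite{MR} for Antoine's necklace.

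\begin{proposition}\label{prop:rotation}
Let $L=4\lambda^2(1+3q)$. For every $a\in\R$ there is an $L$-bi-Lipschitz homeomorphism $h$ of $\R^3$ with $h(C_K)=C_K$ and $\sigma\circ h=\sigma+a$ on $C_K$. Outside $V_0$ it is a rotation about the vertical axis.
\end{proposition}

\begin{proof}
Put $b_0=ap_0$, and for $j\geq 0$ put
\[
b_{j+1}=q\lfloor ap_{j+1}/q\rfloor,\qquad c_j=\frac{b_{j+1}}{qN_{j+1}} .
\]
Both $b_j$ and $c_j$ lie in $[ap_j-q,ap_j]$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ near $1$, with $|\chi'|\le3$. The shear
\[
G_j(t,z)=\big(t+b_j+(c_j-b_j)\chi(|z|),\ z\big)
\]
is a diffeomorphism of $Z$ that commutes with translations, and $\|DG_j^{\pm1}\|\le1+3q$.

We construct diffeomorphisms $h_j$ of $\R^3$ such that
\begin{equation}\label{eq:translation}
h_j(T_j(w))=T_j(w+b_je),\qquad w\in Z .
\end{equation}
For $j=0$ a rotation about the vertical axis does this. Given $h_j$, let $h_{j+1}$ be equal to $h_j$ outside $V_j$ and to $T_jG_jT_j^{-1}$ on $V_j$. The two formulas agree near $\partial V_j$ by \eqref{eq:translation}. On $Q(Z)/N_{j+1}$ the map $G_j$ is the translation by $c_je$. Since $b_{j+1}$ is a multiple of $q$,
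\[
Q(w)/N_{j+1}+c_je=Q(w+b_{j+1}e)/N_{j+1},
\]
and this is \eqref{eq:translation} for $j+1$.

By Proposition \ref{prop:distortion} we have $\|Dh_j^{\pm1}\|\le L$ everywhere, so $h_j$ is $L$-bi-Lipschitz. Moreover $|h_{j+1}-h_j|\le2\lambda qr_j$. Hence the $h_j$ converge uniformly to an $L$-bi-Lipschitz homeomorphism $h$. It preserves every $V_i$, because $h_j$ does for $j\ge i$. Finally, let $x\in C_K$ and $i\le j$. By \eqref{eq:sigma} and \eqref{eq:translation},
\[
|\sigma_i(h_j(x))-\sigma_j(x)-b_j/p_j|\le1/p_i .
\]
Letting $j\to\infty$ and then $i\to\infty$ gives $\sigma(h(x))=\sigma(x)+a$.
\end{proof}

\begin{theorem}\label{thm:wild}
Let $K$ be a non-trivial knot, $k\ge1$, and let $\psi$ be a gauge with $\psi(t)/t^k\to0$ as $t\to0$. There is a closed connected $k$-manifold $X_K\subset\R^{k+2}$ such that
\begin{enumerate}
\item $X_K$ is uniformly Lipschitz homogeneous;
\item $X_K$ is wild at every point;
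\item $\cH^\psi(X_K)=0$.
\end{enumerate}
If $k=1$ and $K,K'$ are hyperbolic, then a homeomorphism of $\R^3$ can take $X_K$ to $X_{K'}$ only if $K$ and $K'$ are equivalent.
\end{theorem}

\begin{proof}
For $k=1$ let $X_K=C_K$. For $k\ge2$ we spin this curve:
\[
X_K=\{(x_1,x_2,x_3\omega)\in\R^2\times\R^k:\ x\in C_K,\ \omega\in\Sp^{k-1}\}.
\]
As $1\le x_3\le3$ on $V_0$, this is a copy of $\Sp^1\times\Sp^{k-1}$.

(1) For $k=1$ this is Proposition \ref{prop:rotation}. For $k\ge2$, spinning the maps $h_j$ gives diffeomorphisms of $\R^{k+2}$. They are rotations outside the spun $V_0$, and inside it they scale the directions of $\Sp^{k-1}$ by factors in $[1/3,3]$. So they are $L$-bi-Lipschitz, and so is their limit. Together with the rotations of $\R^k$, these limits take any point of $X_K$ to any other.

(2) A locally flat point in codimension two has arbitrarily small neighborhoods $U$ with $\pi_1(U\setminus X_K)\cong\Z$. The group of $K$ is not abelian, so Proposition \ref{prop:group} excludes this for $k=1$. It also excludes it for $k\ge2$, because near each of its points $X_K$ is embedded as $C_K\times\R^{k-1}$ is in $\R^3\times\R^{k-1}$.

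(3) Put $\delta_j=7r_j/N_{j+1}$. Using the cells of level $j$, we can cover $X_K$ by at most $M_j\delta_j^{-k}$ sets of diameter at most $\delta_j$, where $M_j$ depends only on $k$, $p_j$ and $r_j$. In particular $M_j$ does not depend on $N_{j+1}$. Choose $N_{j+1}$ so large that, in addition, $M_j\delta_j^{-k}\psi(\delta_j)<2^{-j}$. Then $\cH^\psi(X_K)=0$.

For the last assertion, suppose that $\Sp^3\setminus C_K$ and $\Sp^3\setminus C_{K'}$ are homeomorphic, hence diffeomorphic. By Proposition \ref{prop:group} and compactness, the exterior of $K$ embeds $\pi_1$-injectively in the interior of the exterior $E$ of a connected sum of copies of $K'$. Its boundary is an incompressible torus in $E$. The manifold $E$ is the union of a product (planar surface)$\,\times\,\Sp^1$ and copies of the exterior of $K'$, and these copies are hyperbolic. By the Jaco--Shalen--Johannson theory, the torus is isotopic to a vertical torus in the product. Such a torus bounds in $E$ the exterior of a connected sum of copies of $K'$. Since $K$ is hyperbolic, there is only one copy. So $K$ and $K'$ have homeomorphic exteriors, and they are equivalent by the theorem of Gordon and Luecke \cite{GL}.
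\end{proof}

\begin{remark}
Theorem \ref{thm:wild} shows that Theorem \ref{thm:tame} is sharp for every $k$ in codimension two. We make no claim of sharpness in the other codimensions. Note also that the conclusion of Theorem \ref{thm:tame} is topological: we do not claim that the flattening charts can be chosen bi-Lipschitz.
\end{remark}

\section{A wild knot with the extension property}

The curve of this section is the limit set of a reflection group, of the kind studied in \cite{HV}, but with orthogonal spheres.

Inscribe in a non-trivial knot $K$ an equilateral polygon with $N\ge5$ very short edges of length $s$. (The point reached after $N$ consecutive chords of length $s$ depends continuously on $s$, so the polygon closes up for a suitable $s$.) Let $B_1,\dots,B_N$ be the closed balls of radius $s/\sqrt2$ about the vertices. Consecutive spheres are orthogonal, non-consecutive balls are disjoint, and the union of the balls is a solid torus of knot type $K$. Let $E$ be the closure of its complement in $\Sp^3$. The boundary of $E$ is a cycle of $N$ annuli.

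Let $\Gamma$ be the group generated by the inversions $I_i$ in the spheres $\partial B_i$. By Poincar\'e's polyhedron theorem, $\Gamma$ is discrete and has the presentation
\[
\Gamma=\langle I_1,\dots,I_N\mid I_i^2,\ (I_iI_{i+1})^2\rangle,\qquad i\in\Z/N\Z .
\]
No two of the spheres are tangent. So $\Gamma$ is convex cocompact, and its domain of discontinuity $\Omega$ is tiled by the sets $\gamma E$. Let $\Lambda=\Sp^3\setminus\Omega$ be the limit set.

The same group acts on $\Hy^2$ as the reflection group of a regular right-angled $N$-gon $\Pi$ with center $o$. There is an equivariant quasisymmetric homeomorphism $\iota:\Sp^1=\partial\Hy^2\to\Lambda$ \cite{Tukia}, and $\gamma_io\to\xi$ implies $\gamma_iE\to\iota(\xi)$.

Let $\Delta\subset\Int\Pi$ be a closed disc centered at $o$. Identify a collar of $\partial E$ with $(\Pi\setminus\Int\Delta)\times\Sp^1$ by a diffeomorphism of manifolds with corners, so that the $i$-th annulus lies over the $i$-th side. Let $E'$ be the closure of the rest of $E$; it is an exterior of $K$. The tiles of $\Omega$ and of $\Hy^2$ are glued by the same rule. Hence
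\begin{equation}\label{eq:model}
\Omega=\Big(\big(\Hy^2\setminus\Gamma\cdot\Int\Delta\big)\times\Sp^1\Big)\ \cup\ \bigcup_{\gamma\in\Gamma}\gamma E',
\end{equation}
where $\gamma E'$ is attached along $\gamma(\partial\Delta)\times\Sp^1$, and $\Gamma$ acts trivially on the factor $\Sp^1$. Thus the small knots of $\Lambda$ are indexed by a net in $\Hy^2$. The next proposition says that they can be rearranged at bounded cost. Its matching argument is a standard use of non-amenability (see \cite{Whyte}).

\begin{proposition}\label{prop:net}
Let $\varphi$ be an orientation-preserving $\theta$-quasim\"obius homeomorphism of $\Sp^1$. There are a bijection $b:\Gamma\to\Gamma$ and a bi-Lipschitz homeomorphism $F$ of $\Hy^2$ extending $\varphi$, with constant depending only on $\theta$ and $N$, such that $F=b(\gamma)\gamma^{-1}$ on $\gamma\Delta$ for every $\gamma$.
\end{proposition}

\begin{proof}
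We regard $\Delta$ as fixed, and all bounds below depend only on $\theta$ and $N$. Let $F_0$ be the Douady--Earle extension of $\varphi$ \cite{DE}. It is a diffeomorphism, it is natural under isometries of $\Hy^2$, and it depends continuously on $\varphi$ in the $C^\infty$ topology. Normalized $\theta$-quasim\"obius maps form a compact family. So $F_0$ and $F_0^{-1}$ have bounded first and second derivatives in the hyperbolic metric.

Let $\Gamma^+$ be the orientation-preserving subgroup and $\Gamma^-$ its other coset. For each sign, $F_0(\Gamma^\pm o)$ and $\Gamma^\pm o$ are separated nets in $\Hy^2$. In $\Hy^2$ perimeter is at least area. So for $R\geq1$ the $R$-neighborhood of a finite subset $S$ of one net has area at least $ce^R|S|$. For a suitable bounded $R$, that neighborhood therefore contains at least $|S|$ points of the other net. Hall's marriage theorem and the Schr\"oder--Bernstein argument give a bijection $b$ of $\Gamma$, preserving $\Gamma^\pm$, such that $b(\gamma)o$ is within distance $R$ of $a_\gamma=F_0(\gamma o)$.

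Choose points $c_\gamma$ within distance $1$ of $a_\gamma$, at a definite distance from each other and from both $F_0(\Gamma o)$ and $\Gamma o$. Split $\Gamma$ into boundedly many classes, so that within each class the discs of radius $R+2$ about the points $a_\gamma$ are disjoint. Mark the points $a_\gamma$. For each class in turn, move its marked points from $a_\gamma$ to $c_\gamma$ by diffeomorphisms supported in these discs and fixing all other marked points. Then go through the classes again, moving $c_\gamma$ to $b(\gamma)o$. Up to isometry, the configurations of points that occur in a disc range over a compact set, so the diffeomorphisms can be chosen with uniform $C^2$ bounds. Composing them with $F_0$, we obtain $F_1$ with the same kind of bounds and with $F_1(\gamma o)=b(\gamma)o$.

The maps $b(\gamma)^{-1}F_1\gamma$ fix $o$, preserve orientation and satisfy uniform $C^2$ bounds. Each of them can be modified inside $\Delta$, with uniform bi-Lipschitz bounds, so that it becomes the identity on a fixed smaller disc $\Delta'$ about $o$. To do this, first interpolate to the derivative at $o$, and then join the derivative to the identity in $GL_2^+(\R)$, slowly in the logarithm of the radius. This gives $F_2$ with $F_2=b(\gamma)\gamma^{-1}$ on $\gamma\Delta'$.

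Finally, let $J$ be a $\Gamma$-equivariant diffeomorphism, supported in the interiors of the tiles, with $J(\Delta)=\Delta'$. Put $F=J^{-1}F_2J$. This map is at bounded distance from $F_0$, so it extends $\varphi$.
\end{proof}

\begin{theorem}\label{thm:extension}
There is a Jordan curve $\Lambda\subset\Sp^3$, quasisymmetric to a circle and wild at every point, such that
\begin{enumerate}
\item every quasim\"obius homeomorphism $\Lambda\to\Lambda$ extends to a quasiconformal homeomorphism of $\Sp^3$;
\item every bi-Lipschitz homeomorphism $\Lambda\to\Lambda$ extends to a bi-Lipschitz homeomorphism of $\Sp^3$.
\end{enumerate}
The distortion of the extension depends only on $\Lambda$ and on the distortion of the given map.
\end{theorem}

\begin{proof}
We take the limit set above. The tori in \eqref{eq:model} are incompressible on both sides, so $\pi_1(\gamma E')$ injects into $\pi_1(\Omega)$. Every neighborhood of a point of $\Lambda$ contains some $\gamma E'$. Hence $\Lambda$ is wild at every point.

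The elements of $\Gamma$ are uniformly bi-Lipschitz for $k_\Omega$. This holds whether $k_\Omega$ is defined from the spherical metric or from a M\"obius chart with $\infty\in\Lambda$. By cocompactness, the two versions of $k_\Omega$ are comparable. For the same reason, on the first piece of \eqref{eq:model} they are locally comparable to the product metric, with uniform constants.

Let us check the hypothesis of Theorem \ref{thm:uniform} in a chart with $\infty\in\Lambda$. Let $\hat x=(x,\dist(x,\Lambda))$, a point of the upper half-space $\Hy^4$. The map $x\mapsto\hat x$ commutes with $\Gamma$ up to bounded error. By convex cocompactness, the orbit maps $\Gamma\to\Hy^4$ are quasi-isometric embeddings. So for $x\in\gamma E$ and $y\in\gamma'E$,
\[
k_\Omega(x,y)\le C\,|\gamma^{-1}\gamma'|+C\le C'\,d_{\Hy^4}(\hat x,\hat y)+C',
\]
where $|\cdot|$ is the word length. The distance $d_{\Hy^4}(\hat x,\hat y)$ is at most a constant plus twice the logarithm in Theorem \ref{thm:uniform}. So that theorem applies.

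(1) Let $f:\Lambda\to\Lambda$ be quasim\"obius. Composing with $I_1$ if necessary, we may assume that $\varphi=\iota^{-1}f\iota$ preserves orientation. Take $F$ and $b$ from Proposition \ref{prop:net}. Define $\Phi:\Omega\to\Omega$ as $F\times\mathrm{id}$ on the first piece of \eqref{eq:model}, and as $b(\gamma)\gamma^{-1}$ on $\gamma E'$. The two formulas agree on the tori. The homeomorphism $\Phi$ is bi-Lipschitz for $k_\Omega$, hence quasiconformal, hence quasim\"obius by Theorem \ref{thm:uniform}. It therefore extends to a quasim\"obius, and so quasiconformal, homeomorphism of $\overline\Omega=\Sp^3$. If $\gamma_io\to\xi$, then $b(\gamma_i)o=F(\gamma_io)\to\varphi(\xi)$. Since $\Phi(\gamma_iE')=b(\gamma_i)E'$, we get $\Phi(\iota(\xi))=\iota(\varphi(\xi))$. Thus $\Phi$ extends $f$.

(2) Suppose that $f$ is bi-Lipschitz, and use the spherical metric. The map $\Phi$ takes a fixed triple of points of $\Lambda$ to a triple with definite mutual distances. So it is quasisymmetric with controlled distortion \cite{Vaisala}. Given $x\in\Omega$, let $\xi\in\Lambda$ be nearest to $x$. As $\Lambda$ is connected, there is $\xi'\in\Lambda$ with $|\xi-\xi'|$ comparable to $|x-\xi|$. Then
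\[
\dist(\Phi(x),\Lambda)\le|\Phi(x)-\Phi(\xi)|\le C\,|f(\xi)-f(\xi')|\le C'\dist(x,\Lambda).
\]
Since $\Phi$ is Lipschitz for $k_\Omega$, it is locally Lipschitz on $\Omega$ for the spherical metric, with a uniform constant. Cut a shortest arc between two points of $\Sp^3$ at its first and last points in $\Lambda$, if there are any. Using the local bound on the two end pieces, and the Lipschitz bound for $f$ between the cut points, we see that $\Phi$ is Lipschitz on $\Sp^3$. The same argument applies to $\Phi^{-1}$.
\end{proof}

MacManus, N\"akki and Palka \cite{MNP} proved that a non-degenerate proper subcontinuum of $\Sp^2$ with the following property is a quasicircle. In $\Sp^3$ such a continuum need not even be tame.

\begin{corollary}\label{cor:bihom}
The wild knot $\Lambda$ is uniformly quasiconformally bi-homogeneous. That is, for all $x,x'\in\Omega$ and $\xi,\xi'\in\Lambda$, there is a quasiconformal homeomorphism of $\Sp^3$, of uniformly bounded dilatation, that preserves $\Lambda$ and takes $(x,\xi)$ to $(x',\xi')$.
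\end{corollary}

\begin{proof}
Let $x\in\gamma E$ and $x'\in\gamma'E$. Some orientation-preserving isometry of $\Hy^2$ takes $(\gamma o,\iota^{-1}(\xi))$ to $(\gamma'o,\iota^{-1}(\xi'))$. Let $\varphi$ be its boundary map, so that the isometry is the map $F_0$ of Proposition \ref{prop:net}. The corresponding $\Phi$ has bounded dilatation and takes $\xi$ to $\xi'$. It takes $x$ to a point at bounded $k_\Omega$-distance from $x'$. Join that point to $x'$ by a chain of boundedly many balls, each of radius half the distance from its center to $\Lambda$, and each containing the next center in its concentric ball of half the radius. Moving each center to the next by a map supported in the ball corrects $\Phi$ at bounded cost in dilatation.
\end{proof}

\end{document}
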